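\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title{A short proof of the structure theorem for profinite CN-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\begin{abstract}
Shumyatsky proved that if all nontrivial elements of a profinite group $G$ have pronilpotent centralizers, then the Fitting subgroup $F$ of $G$ is open, and he determined the possibilities for $G/F$. We give a short proof of the whole theorem. It needs neither the classification of finite simple groups nor Zelmanov's theorem on compact torsion groups.
\end{abstract}
\maketitle

\section{Introduction}

A profinite group is a CN-group if the centralizer of each of its nontrivial elements is pronilpotent. The finite groups with this property were studied by Feit, Hall and Thompson \cite{fht} and by Suzuki \cite{suz}. The profinite theory began with the work of Shumyatsky, Zalesskii and Zapata \cite{szz} on groups with abelian centralizers. Shumyatsky \cite{sh} then described all profinite CN-groups. Our purpose is to give a simpler proof of his theorem.

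\begin{theorem}\label{main}
The largest normal pronilpotent subgroup $F$ of a profinite CN-group $G$ is open, and one of the following statements is true.
\begin{enumerate}
\item $G/F$ is a cyclic group.
\item $G/F\cong C\times Q$, where $C$ is cyclic of odd order and $Q$ is generalized quaternion.
\item $F$ is a pro-$p$ group for some prime $p$, and $G/F$ is a Frobenius group whose kernel and complement are cyclic, the kernel having odd order.
\item $G/F\cong SL(2,3)$, the group $F$ is abelian, and its order is divisible by $2$ and by an odd prime.
\item $F$ is a pro-$2$ group and $G/F$ is almost simple.
\end{enumerate}
\end{theorem}

Here $Q_8$ counts as generalized quaternion, and $F$ may be trivial in (5). A finite group is almost simple if it has a non-abelian simple normal subgroup with trivial centralizer. In case (4) the statement in \cite{sh} is that $F$ is nilpotent. Our argument gives commutativity at no extra cost.

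The proof in \cite{sh} starts by showing that $F$ is open. Following \cite{szz}, it bounds the Fitting height of prosoluble subgroups by means of system normalizers. It then uses the bound of Khukhro and Shumyatsky for the nonsoluble length \cite{ks}, which depends on the classification of finite simple groups, and results of Wilson \cite{wil} to construct a characteristic series along which one can induct. It also calls on the theorems of Zelmanov \cite{zel} and Herfort on compact torsion groups, on those of Thompson and Higman on fixed-point-free automorphisms, and on a result about Frobenius groups of automorphisms.

None of these tools is invoked here. We first determine $G/F$ when $F\neq1$, and finiteness comes out together with the structure. If $F=1$, we apply this result to normalizers of pro-$q$ subgroups, and a single Frattini argument shows that $G$ is finite. The other simplification is that several separate arguments of \cite{sh} reduce to two lemmas on subgroups containing the centralizers of their nontrivial elements.

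Beyond textbook material we quote two theorems, both of which are also used in \cite{sh}. These are Khukhro's theorem on splitting automorphisms \cite{kh86} and the Feit--Thompson theorem that finite groups of odd order are soluble \cite{ft}. Each is invoked once.

No result of \cite{sh} is assumed, but several ideas come from there (we use the numbering of the arXiv version). Lemma \ref{key} is a special case of \cite[Lemma 3.5]{sh}, whose proof also suggested Lemma \ref{cc}. The argument for Lemma \ref{ln} is that of \cite[Lemma 4.3]{sh}. Our use of normal complements and of characteristic subgroups of prime order follows \cite[Lemmas 4.5, 4.6 and Theorem 5.3]{sh}. Kernels of coprime actions on finite quotients are exploited in \cite[Lemma 3.4]{sh} and \cite[Lemma 2.4]{st}. The Frattini argument is applied to open normal subgroups, for related purposes, in \cite{sh2,sz}.

Section 2 concerns fixed points of automorphisms and makes no use of the CN condition. Section 3 contains the main lemmas. In Section 4 we prove Theorem \ref{main} and close with an example.

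\section{Fixed points of automorphisms}

Subgroups of profinite groups are closed unless they are called abstract, and cyclic groups are finite. Sylow theory and the Frattini argument are used in their profinite form \cite{rz}. We write $\pi(H)$ for the set of primes dividing the order of $H$, and $F(H)$ and $O_p(H)$ for the largest normal pronilpotent and pro-$p$ subgroups. The third derived subgroup is $H'''$. An element lies in a given subgroup if and only if its $p$-part does for every prime $p$. In a pronilpotent group, subgroups of coprime orders commute.

We need the following classical facts; see \cite[Chapters 5 and 7]{go}.

\begin{lemma}\label{std}\
\begin{enumerate}
\item[(i)] If a noncyclic abelian $q$-group $E$ acts on a finite $p$-group $V$, where $p\neq q$, then $V$ is generated by the subgroups $C_V(e)$ with $1\neq e\in E$.
\item[(ii)] A finite $q$-group with no noncyclic subgroup of order $q^2$ is cyclic or generalized quaternion. If nontrivial, it has just one subgroup of order $q$.
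\item[(iii)] A nontrivial $p'$-automorphism of a cyclic $p$-group fixes only the identity.
\item[(iv)] If a cyclic or generalized quaternion $2$-group $T$ has an automorphism $\alpha\neq1$ of odd order, then $T\cong Q_8$, $\alpha^3=1$ and $T\rtimes\langle\alpha\rangle\cong SL(2,3)$.
\item[(v)] {\rm(Burnside)} If a Sylow $p$-subgroup $R$ of a profinite group $H$ satisfies $N_H(R)=C_H(R)$, then $H$ has a normal $p$-complement.
\item[(vi)] {\rm(Frobenius)} A finite group in which the normalizers of all nontrivial $p$-subgroups are nilpotent has a normal $p$-complement.
\end{enumerate}
\end{lemma}

Part (v) follows from the finite case because, by the Frattini argument, $N_H(R)$ maps onto a Sylow normalizer in each finite quotient of $H$. The next lemma is also well known.

\begin{lemma}\label{lift}
Let $x$ be a $q$-element and $N$ a normal pro-$q'$ subgroup of a profinite group $H$. Then $C_H(x)$ maps onto $C_{H/N}(xN)$. In particular, $C_{P/N}(x)=C_P(x)N/N$ for every pro-$q'$ subgroup $P\geq N$ normalized by $x$.
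\end{lemma}

\begin{proof}
Let $C$ be the preimage of $C_{H/N}(xN)$. As $\langle x\rangle$ is a Sylow subgroup of the normal subgroup $N\langle x\rangle$ of $C$, we have $C=N\,N_C(\langle x\rangle)$. If $g\in N_C(\langle x\rangle)$, then $[x,g]\in N\cap\langle x\rangle=1$. For the last assertion take $H=P\langle x\rangle$.
\end{proof}

An automorphism $\varphi$ of a group $X$ is said to be splitting of prime order $r$ if $\varphi^r=1$ and $xx^{\varphi}\cdots x^{\varphi^{r-1}}=1$ for every $x\in X$. The following result is due to Khukhro \cite{kh86}; see also \cite[Theorem 7.2.1]{kh93}.

\begin{theorem}\label{khu}
There is a function $c(d,r)$ such that every nilpotent $d$-generator group with a splitting automorphism of prime order $r$ has class at most $c(d,r)$.
\end{theorem}

A subgroup $K$ of $H$ is a \emph{CC-subgroup} (cf.\ \cite{ah}) if $1\neq K\neq H$ and $C_H(x)\leq K$ whenever $1\neq x\in K$. A group is locally nilpotent if its finitely generated abstract subgroups are nilpotent.

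\begin{lemma}\label{ln}
A locally nilpotent group has no CC-subgroup.
\end{lemma}

\begin{proof}
Suppose that $K$ is one. Take $1\neq x\in K$ and $y\notin K$. These two elements generate a nilpotent group, which has a central element $z\neq1$. Then $z\in K$ since $z$ commutes with $x$, and $y\in K$ since $y$ commutes with $z$. This is a contradiction.
\end{proof}

\begin{lemma}\label{cc}
Let $K$ be an open normal pronilpotent CC-subgroup of a profinite group $H$.
\begin{enumerate}
\item[(i)] $K$ is locally nilpotent, and it is abelian if $|H/K|$ is even.
\item[(ii)] If $r$ and $s$ are primes, possibly equal, then all subgroups of order $rs$ in $H/K$ are cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r$ be a prime dividing $|H/K|$. If $gK$ has order $r$, then $g^r$ lies in $K$ and commutes with $g\notin K$, so $g^r=1$. Fix $a\in H$ such that $aK$ has order $r$. Then $a^r=1$ and
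$$xx^a\cdots x^{a^{r-1}}=(xa^{-1})^r=1\qquad\text{for all }x\in K.$$
If $r=2$, then $a$ inverts every element of $K$ and so $K$ is abelian. In general, any finite subset of $K$ lies in an $a$-invariant abstract subgroup $X\leq K$ with finitely many generators, say $d$. By Theorem \ref{khu} the image of $X$ in each finite quotient of $H$ has class at most $c(d,r)$. Hence $X$ is nilpotent.

(ii) Let $Y$ be the abstract subgroup generated by a transversal of $K$ in $H$ and one nontrivial element of $K$. The subgroup $X=Y\cap K$ has finite index in $Y$. So it is finitely generated, and nilpotent by (i). The group $Y/X\cong H/K$ acts on $V=Z(X)\neq1$, which we write additively. Since $K$ is a CC-subgroup, no nontrivial element of $H/K$ fixes a nonzero element of $V$. In particular, $\sum_{b\in D}v^b=0$ for every $v\in V$ and every nontrivial subgroup $D\leq H/K$.

Suppose that $B\leq H/K$ is noncyclic of order $rs$, where $r\geq s$. Then $B$ is the union of $r+1$ distinct subgroups $B_0,\dots,B_r$ of prime order. As in the classical argument for Frobenius complements,
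$$rv=\sum_{i=0}^r\sum_{b\in B_i}v^b-\sum_{b\in B}v^b=0\qquad\text{for all }v\in V.$$
Thus the $B$-orbit of any $v\neq0$ generates a finite $r$-group. An element of order $r$ in $B$ has a nonzero fixed point in this group, a contradiction.
\end{proof}

\section{The main lemmas}

From now on $G$ is a profinite CN-group and $F=F(G)$. Subgroups of $G$ are again CN-groups.

\begin{lemma}\label{ker}
Let a pro-$p'$ subgroup $A$ of $G$ normalize a pro-$p$ subgroup $P$, and let $M$ be an $A$-invariant normal subgroup of $P$. Put $K=C_A(P/M)$. If $1\neq K\neq A$, then $K$ is a CC-subgroup of $A$.
\end{lemma}

\begin{proof}
Let $1\neq x\in K$. To prove that $C_A(x)\leq K$ we may replace $x$ by one of its nontrivial $q$-parts. Then $P=MC_P(x)$ by Lemma \ref{lift}. The subgroups $C_A(x)$ and $C_P(x)$ of the pronilpotent group $C_G(x)$ have coprime orders, so they commute. Hence $C_A(x)$ centralizes $P/M$.
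\end{proof}

\begin{lemma}\label{faith}
Let $N$ be a normal subgroup of $G$. Suppose that a $p'$-element $\bar a$ of $G/N$ normalizes, but does not centralize, a pro-$p$ subgroup $\bar P$ of $G/N$. Then $\bar a$ has finite order, and no nontrivial power of $\bar a$ centralizes $\bar P$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of the preimage of $\bar P$. By the Frattini argument $\bar a$ has a preimage $a$ normalizing $P$. Passing to the $p'$-part, we may assume that $a$ is a $p'$-element. Choose an open normal subgroup $U\geq N$ of $G$ such that $a$ does not centralize $P$ modulo $U$, and put $M=P\cap U$. The abelian group $\langle a\rangle$ has no CC-subgroup, so by Lemma \ref{ker} it acts faithfully on $P/M$. Since $P/M$ is a finite quotient of $\bar P$, both assertions follow.
\end{proof}

\begin{lemma}\label{key}
Let a pro-$q$ subgroup $Q$ of $G$ normalize a pro-$p$ subgroup $P$, where $p\neq q$. Then $Q/C_Q(P)$ is a finite cyclic or generalized quaternion group.
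\end{lemma}

\begin{proof}
For each open normal $Q$-invariant subgroup $L$ of $P$ put $K_L=C_Q(P/L)$. These subgroups are open and normal in $Q$, they decrease with $L$, and their intersection is $C_Q(P)$. We may assume that $C_Q(P)\neq Q$, and fix $M$ such that $K=K_M\neq Q$.

Suppose that $K=1$, so that $Q$ is finite and $C_Q(P)=1$. Let $E\leq Q$ be noncyclic of order $q^2$. For $1\neq e\in E$ the subgroups $E$ and $C_P(e)$ commute, as both lie in $C_G(e)$. By Lemmas \ref{std}(i) and \ref{lift} the images of the subgroups $C_P(e)$ generate $P/M$. Hence $E\leq K=1$. So no such $E$ exists, and Lemma \ref{std}(ii) applies.

Suppose that $K\neq1$. By Lemma \ref{ker}, $K$ is a CC-subgroup of $Q$. Then $Q$ is infinite by Lemma \ref{ln}, and so every $K_L$ is nontrivial. If $K_L\neq K$ for some $L\leq M$, then $K_L$ is a CC-subgroup of $K$ by Lemma \ref{ker}. This contradicts Lemma \ref{ln}, since $K$ is locally nilpotent by Lemma \ref{cc}(i). Therefore $K=C_Q(P)$, and Lemmas \ref{cc}(ii) and \ref{std}(ii) finish the proof.
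\end{proof}

\begin{lemma}\label{syl}
Let $p\in\pi(F)$. Then $C_G(O_p(G))\leq F$, every $p'$-element of $G/F$ has finite order, and for $q\neq p$ the Sylow $q$-subgroups of $G/F$ are finite cyclic or generalized quaternion groups.
\end{lemma}

\begin{proof}
Put $P=O_p(G)$. The subgroup $C_G(P)$ is normal and pronilpotent, so it lies in $F$. A nontrivial $p'$-element of $G/F$ therefore lifts to a $p'$-element not centralizing $P$, and this has finite order by Lemma \ref{faith} with $N=1$. If $Q$ is a Sylow $q$-subgroup of $G$, then $C_Q(P)=Q\cap F$, and we apply Lemma \ref{key}.
\end{proof}

The last lemma holds for arbitrary profinite groups. We will apply it once to $G/F$ and once to $G$.

\begin{lemma}\label{as}
Let $p$ be a prime and $H\neq1$ a profinite group with $F(H)=1$. Suppose that $N_H(Q)'''$ is pronilpotent for every prime $q\neq p$ and every nontrivial pro-$q$ subgroup $Q$ of $H$. Then $H$ is finite and almost simple.
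\end{lemma}

\begin{proof}
Since $F(H)=1$, the group $H$ has no nontrivial soluble normal subgroup. Thus $H'''$ is nontrivial, and hence not pronilpotent. Choose an open normal subgroup $N$ such that $(H/N)'''$ is not nilpotent. If $N$ had a nontrivial Sylow $q$-subgroup $Q$ with $q\neq p$, then $N_H(Q)$ would map onto $H/N$ by the Frattini argument, and $(H/N)'''$ would be nilpotent. So $N$ is a pro-$p$ group. Then $N\leq F(H)=1$ and $H$ is finite.

Let $S$ be a simple direct factor of a minimal normal subgroup of $H$. It is non-abelian, so it has a nontrivial $q$-subgroup $Q$ with $q\neq p$. Hence $C_H(S)\leq N_H(Q)$ is soluble. It follows that the minimal normal subgroup has no other factor. Thus $S$ is normal in $H$, and the soluble normal subgroup $C_H(S)$ is trivial.
\end{proof}

\section{The quotient by the Fitting subgroup}

Write $\bar G=G/F$. The first three subsections prove Theorem \ref{main} when $\pi(F)$ has one element, at least two elements, and no elements, respectively. The fourth gives an example.

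\subsection{On groups whose Fitting subgroup involves one prime}

\begin{theorem}\label{one}
If $F$ is a nontrivial pro-$p$ group, then $\bar G$ is finite and one of the cases {\rm(1), (2), (3), (5)} of Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
Let $q\neq p$ and let $Q$ be a nontrivial pro-$q$ subgroup of $\bar G$. By Lemma \ref{syl} it is finite and has a unique subgroup $Z$ of order $q$. Lifting a generator of $Z$ to a $q$-element of $G$ and using Lemma \ref{lift}, we see that
\begin{equation}\tag{$*$}
C_{\bar G}(Z)\text{ is pronilpotent.}
\end{equation}
As $N_{\bar G}(Q)$ normalizes $Z$ and $\operatorname{Aut}Z$ is cyclic, $N_{\bar G}(Q)'$ is pronilpotent. If $q=2$, then $N_{\bar G}(Q)$ itself is pronilpotent.

Put $K=F(\bar G)$. This is a pro-$p'$ group, because $F=O_p(G)$. Suppose first that $K\neq1$. By Lemma \ref{syl} the Hall $2'$-subgroup of $K$ is procyclic, and hence finite. So $K$ is a finite group of the form described in (1) or (2). Every subgroup $Z$ of prime order in $K$ is characteristic and central in $K$. Thus $C_{\bar G}(Z)$ is normal in $\bar G$ and contains $K$, and $(*)$ gives $C_{\bar G}(Z)=K$. It follows that $\bar G/K$ is cyclic of order dividing $q-1$ for each $q\in\pi(K)$.

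If $\bar G=K$, we have (1) or (2). Otherwise $|K|$ is odd and coprime to $|\bar G/K|$. Then $K$ is cyclic, has a cyclic complement by the Schur--Zassenhaus theorem, and is the centralizer of each of its nontrivial elements. This is case (3).

Now suppose that $K=1$. We may assume that $\bar G\neq1$. By Lemma \ref{as}, $\bar G$ is finite and almost simple. Let $S$ be its simple normal subgroup. If $p$ were odd, the normalizers of all nontrivial $2$-subgroups of $S$ would be nilpotent. By Lemma \ref{std}(vi), $S$ would have a normal $2$-complement and hence odd order, contrary to the Feit--Thompson theorem. So $p=2$ and (5) holds.
\end{proof}

\subsection{On groups whose Fitting subgroup involves several primes}

\begin{theorem}\label{two}
If $|\pi(F)|\geq2$, then $\bar G$ is finite and one of the cases {\rm(1), (2), (4)} of Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
Applying Lemma \ref{syl} with two different primes, we find that all Sylow subgroups of $\bar G$ are finite and cyclic or generalized quaternion, and that all elements of $\bar G$ have finite order. We may therefore assume that $|\pi(\bar G)|\geq2$.

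We first show that $F$ is a CC-subgroup of $G$. Suppose that it is not. Passing to primary parts, we obtain a subgroup $P=O_p(G)$ and, for some prime $q$, a $q$-element $a\notin F$ with $C_P(a)\neq1$. We claim that, for any prime $s$,
\begin{equation}\tag{$**$}
\text{if $b\notin F$ is an $s$-element and $C_P(b)\neq1$, then $\pi(F)\setminus\{p\}=\{s\}$.}
\end{equation}
Indeed, let $t\in\pi(F)\setminus\{p\}$ and $1\neq x\in C_P(b)$. Both $b$ and $O_t(G)$ lie in $C_G(x)$. They do not commute, by Lemma \ref{syl}, and so $t=s$.

In particular $q\neq p$ and $\pi(F)=\{p,q\}$. Choose $s\in\pi(\bar G)\setminus\{q\}$ and a Sylow $s$-subgroup $S$ of $G$. Then $PS\cap F=P$, so $PS/P$ is a nontrivial finite $s$-group. If $h\in PS\setminus P$, the $s$-part of $h$ lies outside $F$, and $(**)$ gives $C_P(h)=1$. Thus $P$ is a CC-subgroup of $PS$, and it is locally nilpotent by Lemma \ref{cc}(i). On the other hand, $1\neq C_P(a)\neq P$. For $1\neq x\in C_P(a)$ the element $a$ commutes with $C_P(x)$, since both lie in $C_G(x)$. So $C_P(a)$ is a CC-subgroup of $P$, contrary to Lemma \ref{ln}.

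Hence $F$ is a CC-subgroup of $G$, and Lemma \ref{cc} applies to the preimage of every nontrivial finite subgroup of $\bar G$.

Let $r$ be an odd prime and $R$ a Sylow $r$-subgroup of $\bar G$. It is cyclic. If $N_{\bar G}(R)\neq C_{\bar G}(R)$, then for some prime $s\neq r$ an $s$-element normalizes $R$ without centralizing it. By Lemma \ref{faith} we may take this element of order $s$. By Lemma \ref{std}(iii) it generates, together with the subgroup of order $r$ in $R$, a non-abelian group of order $rs$. This contradicts Lemma \ref{cc}(ii). So $\bar G$ has a normal $r$-complement by Lemma \ref{std}(v).

The intersection $T$ of these complements over all odd $r$ is a normal Sylow $2$-subgroup of $\bar G$. The quotient $\bar G/T$ embeds in a Cartesian product of cyclic groups of pairwise coprime orders, so it is procyclic. Thus $\bar G=T\langle d\rangle$ for a $2'$-element $d$. Since $d$ has finite order, $\bar G$ is finite. If $d$ centralizes $T$, we have (1) or (2).

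Otherwise $T\cong Q_8$ and $d^3$ centralizes $T$, by Lemma \ref{std}(iv). Lemma \ref{faith} gives $d^3=1$, so $\bar G\cong SL(2,3)$. By Lemma \ref{cc}(i), $F$ is abelian. Finally, let $z\in G$ be a $2$-element mapping to the central involution of $\bar G$. If $2\notin\pi(F)$, then by Lemma \ref{lift} the pronilpotent group $C_G(z)$ maps onto $SL(2,3)$, which is not nilpotent. Hence $2\in\pi(F)$ and (4) holds.
\end{proof}

\subsection{On groups whose Fitting subgroup is trivial}

\begin{theorem}\label{zero}
If $F=1$ and $G\neq1$, then $G$ is finite and almost simple.
\end{theorem}

\begin{proof}
Let $q$ be an odd prime, $Q$ a nontrivial pro-$q$ subgroup of $G$, and $H=N_G(Q)$. Since $Q\leq F(H)$, the group $F(H)$ is nontrivial and is not pro-$2$. By Theorems \ref{one} and \ref{two}, applied to the CN-group $H$, the quotient $H/F(H)$ is as in one of the cases (1)--(4). All these groups have derived length at most $3$, so $H'''$ is pronilpotent. Now apply Lemma \ref{as} to $G$ with $p=2$.
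\end{proof}

The trivial group falls under case (1). So Theorems \ref{one}, \ref{two} and \ref{zero} together prove Theorem \ref{main}.

\subsection{An example}

The following construction is not needed for the proof. It shows that Theorem \ref{main} contains a finiteness statement of Burnside type, which accounts for the appearance of Theorem \ref{khu}.

Let $Q$ be a pro-$q$ group in which every nontrivial element has centralizer of order $q$. For a prime $p\neq q$ let $P$ be the free pro-$p$ group on the profinite space $Q$. Let $Q$ act on $P$ by translating the free generators, and put $G=P\rtimes Q$. If $1\neq a\in Q$, then $C_G(a)=C_P(a)\times\langle a\rangle$. If $1\neq x\in P$, then $C_P(x)\cong\mathbb Z_p$. An automorphism of $\mathbb Z_p$ with a nonzero fixed point is trivial, so $C_G(x)$ is a central extension of a pro-$q$ group. Both kinds of centralizer are pronilpotent, and the centralizer of any nontrivial element of $G$ lies in a conjugate of one of them.

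Thus $G$ is a CN-group, and $F(G)=P$ because $Q$ acts faithfully. The openness of $F(G)$ therefore says precisely that the group $Q$, of exponent dividing $q$, is finite.

\end{document}
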